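# Equilibrium Currents in the Quantum Hall Fluid with Unscreened Coulomb Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider exact ground states of two-dimensional electrons with bare $1/r$ repulsion, in a magnetic field and a slowly varying confining potential. Wherever the density has a nonzero gradient, the current is proved to converge to the curl of the magnetization of the uniform fluid, and the electrostatic potential to minus its chemical potential. No density functional, energy gap, or Landau level projection is used, and the interaction may have any strength outside a countable set. The integrated currents follow to all orders in Landau level mixing, together with an explicit condition under which they alternate in direction.

---

A confined electron gas in a magnetic field carries current even in its ground state. Geller and Vignale [1] predicted that in a slowly varying potential this current forms counterflowing channels, whose strengths depend only on the uniform fluid. Such counterflow has since been imaged in graphene [2].

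The prediction rests on the local density approximation to current-density functional theory [1,3], and the channel currents were evaluated to first order in the interaction. For the $1/r$ interaction, the underlying assumption of local equilibrium is delicate. Suppose the potential fails to balance the local chemical potential in a disc of radius $R$. Changing the density there by $\delta n$ gains an energy of order $R^2\delta n$ but costs a charging energy of order $R^3\delta n^2$. The net gain is only of order $R$, like the cost of the boundary of the disc, so the obvious variational argument gives no contradiction. The same marginality underlies Coulomb-frustrated phase separation [4].

In this Letter we prove local equilibrium, and with it the current distribution, from the many-body Hamiltonian. The main step is to insert a *neutral* disc of fluid containing an integer number of flux quanta, while displacing the remaining electrons without compressing them. This costs no charging energy in the slowly varying limit. It yields a relation between current and potential that is independent of force balance, and the two relations together determine both quantities.

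Earlier proofs that equilibrium currents are given by the magnetization concern independent particles or dilute gases [5], finite-range lattice models with a locality assumption on the Gibbs state [6], or semiclassical and mean-field limits [7]. Energies and densities of large quantum dots are known in mean-field limits [8], and there is a rigorous theory of the energy of the uniform and slowly varying gas [9]. To our knowledge, none of these results gives the current of a correlated Coulomb fluid. We borrow localization in Fock space [10], the idea of controlling deformations of the Coulomb energy by that energy itself [11], and Laughlin's flux insertion [12].

*I. The uniform fluid.*—The electrons are spin polarized. Lengths, energies, and currents are in units of $\ell$, $\hbar\omega_c$, and $e\omega_c$. The Coulomb coupling is $\alpha=e^2/\kappa\ell\hbar\omega_c>0$, and the filling factor at density $n$ is $\nu=2\pi n$. Let $\Pi=-i\nabla+A$, with $A=x^\perp/2$ and $x^\perp=(-x_2,x_1)$. The kinetic energy density is $\frac12{\rm tr}\,\tau$, where $\tau_{ab}={\rm Re}\langle(\Pi_a\psi)^\dagger\Pi_b\psi\rangle$.

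For a state and a background density $b$, write $q=\sum_i\delta_{x_i}-b$ and
$$W[G]=\tfrac12\Big\langle\iint_{x\ne y}G(x,y)\,q(dx)\,q(dy)\Big\rangle .$$
The Coulomb kernel $g=1/|x-y|$ will be split as $g=w_d+v_d$, with $v_d=(|x-y|^2+d^2)^{-1/2}$. Both parts are positive and have positive Fourier transforms. Also, $\hat v_d=2\pi e^{-kd}/k$ and $\int w_d=2\pi d$.

A *uniform state* is a state of the infinite plane that is invariant under magnetic translations and global phase rotations. Let $n$ be its density, $K$ its kinetic energy per area, and $\rho_2$ its pair density. Define
$$U_d=\tfrac12\int w_d\,(\rho_2-n^2)-\frac n{2d}.\tag{1}$$
Then $U_d-U_1=\frac12\int(\hat v_1-\hat v_d)\,dS$, where the structure factor $S$ is a positive measure. Hence $U_d$ increases to a limit $U$ as $d\to\infty$. The energy of the uniform fluid is
$$\varepsilon(n,\alpha)=\min\,(K+\alpha U),\tag{2}$$
the minimum being over uniform states of density $n$. Define $\varepsilon_d$ likewise, with $U_d$ in place of $U$.

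States with locally bounded kinetic energy form a weakly compact set. On it the density is continuous, while the kinetic energy and positive interactions are lower semicontinuous. Therefore the minima are attained, $\varepsilon_d$ is lower semicontinuous in $n$, and $\varepsilon_d\uparrow\varepsilon$.

The quasifree *Fermi state*, which fills the Landau levels in order, has $\rho_2\le n^2$ and the least possible kinetic energy $\varepsilon_0(n)$. Every uniform state obeys $U\ge-\pi dn^2-n/2d$. Optimizing over $d$, we find that minimizers satisfy
$$0\le K-\varepsilon_0\le-\alpha U\le\alpha n\sqrt\nu .\tag{3}$$

We shall need to glue states together. Put phase-invariant states on independent, mutually anticommuting fields $\psi_i$, and choose real weights with $\sum\theta_i^2\le1$. Add a vacuum field to bring this sum to one. Then $\psi=\sum\theta_i\psi_i$ is a Fermi field. Its density is $\sum\theta_i^2\rho_i$ and its kinetic energy is
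$$\tfrac12\sum_i\int\big(\theta_i^2\,{\rm tr}\,\tau_i+\rho_i|\nabla\theta_i|^2+\theta_i\nabla\theta_i\cdot\nabla\rho_i\big).\tag{4}$$
Different components interact through a direct term and an exchange term, and the latter is nonpositive because $\hat g\geq 0$. Take the background to be $\sum\theta_i^2b_i$, with $b_i=\rho_i$ for all but at most one component. The direct terms then cancel, leaving
$$W[g]\le\sum_iW_i[\theta_i^2(x)\theta_i^2(y)g].\tag{5}$$
The same holds for $w_d$.

In particular, glue a minimizer of density $n$ to a Fermi state of density $n'$, with constant weights $\theta^2=1-p$ and $p$. This gives
$$\varepsilon\big(n+p(n'-n)\big)-\varepsilon(n)\le p\,\big[\varepsilon_0(n')-\varepsilon_0(n)-2\alpha U\big].\tag{6}$$
Taking $n'=0$ and $n'=n+1$ shows that $\varepsilon$ is locally Lipschitz in $n$. Thus $\mu=\partial_n\varepsilon$ exists almost everywhere.

A piece of a uniform state of finite energy, cut out with a smooth compactly supported weight $\theta(x/R)$, has energy
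$$R^2\int(K\theta^2+\alpha U\theta^4)+o(R^2).\tag{7}$$
Indeed, its Coulomb term is $\frac\alpha2R^2\int(\rho_2-n^2)c(x/R)/|x|$, where $c$ is the autocorrelation of $\theta^2$. Dominated convergence applies directly to the $w_1$ part. It applies in Fourier space to the $v_1$ part, since the transform of $c(x/R)v_1$ is bounded by $Ck^{-1}(1+k)^{-2}$. This bound is $S$-integrable, because $U<\infty$ and $S(k\le\Lambda)=O(\Lambda^2)$.

Finally, $\varepsilon$ and its integrals over $n$ are concave in $\alpha$. Hence, for all but countably many $\alpha$, the derivative $\partial_\alpha\varepsilon$ exists at almost every $n$. We call these couplings *regular*. Where the derivative exists, it equals $U$ for every minimizer. At a general field $B$ the energy per area is $B^2\varepsilon(n/B,\alpha/\sqrt B)$, so the magnetization is
$$M=n\mu-\varepsilon-P,\qquad P\equiv\varepsilon-\tfrac12\alpha\,\partial_\alpha\varepsilon=K+\tfrac12\alpha U.\tag{8}$$

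*II. The confined fluid.*—Consider
$$H=\sum_i\Big[\tfrac12\Pi_i^2+L\,V(x_i/L)\Big]+\alpha\sum_{i<j}\frac1{|x_i-x_j|}\tag{9}$$
in the disc $|x|<L$, with Dirichlet conditions and $V\in C^1$. The potential is measured from the Fermi level of a reservoir, so a ground state minimizes $H$ over all particle numbers. The scaling keeps the filling factor of order one as $L\to\infty$ at fixed $\alpha$.

Classical electrostatics determines a profile $n(X)\ge0$ through
$$\zeta\equiv V+\alpha\,n*|X|^{-1}\ge0,\qquad\zeta n=0.\tag{10}$$
We assume that $n$ is continuous and compactly supported in $|X|<1$, that $\nabla n\in L^{5/3}$, and that $\zeta\in C^{1,1/2}$. This covers any smooth donor profile of compact support, for which $\zeta=0$. It also covers the parabolic dot, with its square-root edge.

Write $f_L(x)=f(x/L)$ for any function $f$, except that $\zeta_L(x)=L\zeta(x/L)$. Let $\rho$ be the exact density and $\bar q=\rho-n_L$. Where $n_L>0$, the sum of the external and Hartree potentials is $\phi=\alpha\,\bar q*|x|^{-1}$. The exact electric current is conserved, so ${\bf j}=\nabla m\times{\bf e}_z$ with $m=0$ outside the container. Thus $m(x)$ is the total current passing between $x$ and the wall.

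We shall prove the following. *Let $\alpha$ be regular, and let $O$ be an open set on which $n$ is smooth and positive and $\nabla n\ne0$. Then for any choice of ground states, as $L\to\infty$,*
$$\phi(LX)\to-\mu\big(n(X)\big),\qquad m(LX)\to M\big(n(X)\big),\tag{11}$$
*in the sense of distributions on $O$.*

We first determine the local energy and stress. With background $n_L$, the energy is, up to a constant,
$${\cal E}=\tfrac12\int{\rm tr}\,\tau+\alpha W[g]+\int\zeta_L\rho.\tag{12}$$
We use the Hardy–Littlewood–Sobolev (HLS) inequality $|\iint g\,a_1a_2|\le C\|a_1\|_{4/3}\|a_2\|_{4/3}$ and the Lieb–Thirring inequality $\int\rho^2\le C\int{\rm tr}\,\tau$ [13]. Note also that $\|\nabla n_L\|_p=O(L^{2/p-1})$ for $1\le p\le5/3$.

For an upper bound, divide the $X$ plane into squares on which $n$ oscillates by less than $\gamma$. In square $i$, take a minimizer at the least density $n_i$ occurring there. Give it a smooth weight supported in the square, with $\theta_i^2\le1-\gamma$. The remainder $\varrho=n-\sum n_i\theta_i^2$ obeys
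$$0\le\varrho\le(1+\max n)\big(1-\textstyle\sum\theta_i^2\big).$$
Mollify $\varrho_L$ over a length $L^{1/4}$, and supply it by gluing in a Fermi state of density $2+\max n$. The weights are admissible for large $L$.

By (4) and the convexity of $\int|\nabla\sqrt\varrho|^2$, this last component costs at most $CL^2\int\varrho+CL^{3/2}$. The mollification adds $O(L^{3/2})$ to the electrostatic and $\zeta_L$ terms. Apply (5) and (7), and let $\gamma\to0$ with the $\theta_i$ approaching indicator functions. Then
$$\limsup L^{-2}{\cal E}\le\int\varepsilon(n).\tag{13}$$

Next write $W[v_d]=Y(d)-\langle N\rangle/2d$, where
$$Y(d)=\frac1{4\pi}\Big\langle\int|\hat q|^2e^{-kd}\,\frac{d^2k}k\Big\rangle\ge0 .$$
The electron–background part of $W[w_1]$ is at least $-C\langle N\rangle$. The repulsion $\sum_{i<j}w_1$ controls $\sum_QN_Q(N_Q-1)$, where $Q$ runs over the $O(L^2)$ unit squares of the sample. Together with (13) and the Lieb–Thirring inequality, this gives
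$$\int{\rm tr}\,\tau+\Big\langle\sum_{i<j}w_1+\sum_QN_Q^2\Big\rangle+Y(1)+\|\bar q\|_2^2+\|\phi\|_{\dot H^{1/2}}^2\le CL^2.\tag{14}$$
For the last term we used $\iint g\,\bar q\bar q\le2Y(1)+2\pi\|\bar q\|_2^2$. It follows that $\rho(LX)\to n(X)$ weakly in $L^2$. By Sobolev's inequality, $\|\phi\|_4\le CL$, and hence $\int_{|x|<L}|\phi|\le CL^{5/2}$.

For a test function $f\ge0$ and a constant matrix $F$ with $J=\det F>0$, define
$${\cal F}[f,F]=\tfrac12\int f_L\,{\rm tr}\big[(F^TF)^{-1}\tau\big]+\alpha W\Big[\frac{f_L(x)}{|F(x-y)|}\Big].$$
We claim that
$$\liminf L^{-2}{\cal F}[f,F]\ge J^{-1}\int f\,\varepsilon(n,\alpha\sqrt J).\tag{15}$$
By scaling, it suffices to take $J=1$.

First replace the interaction by $w_d(F(x-y))$. Average the magnetic translates of the ground state with weight $f_L$. Any weak limit is a uniform state of density $\int fn/\int f$. So is its image under $F$, because $F$ preserves $A$. The background terms converge because $\rho(LX)\to n$ weakly. Use lower semicontinuity, and then split $f$ into pieces of small support. The result is (15) with $w_d$ on the left and $\varepsilon_d$ on the right.

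Take $F=1$ and $f=1$ on the container, and compare with (13). Since $\varepsilon_d\uparrow\varepsilon$, we obtain
$$\lim_{d\to\infty}\limsup_{L\to\infty}L^{-2}Y(d)=0.\tag{16}$$

To restore the long-range part we need an estimate on general kernels. Let
$$\|G\|=\sup_{0<|x-y|\le8L}\ \sum_{a,b\in\{0,1\}}|x-y|^{1+a+b}\,|\nabla_x^a\nabla_y^bG| .$$
Then for $D\ge4$ and $d\ge1$,
$$|W[G]|\le C_DL^2\sup_{|x-y|\le2D}|x-y||G|+C\|G\|\Big[Y(d)+\frac dDL^2\Big].\tag{17}$$

To prove this, cut $G$ smoothly between distances $D$ and $2D$. The inner part gives the first term, by (14). Split the outer part into dyadic pieces $G_s$ supported in $s\le|x-y|\le4s$. Only $D/4\le s\le2L$ contribute.

Let $q^*$ be $q$ smeared smoothly over unit distance. Then $q=q^*+{\rm div}\,{\bf p}$, where $\int_Q|{\bf p}|$ is bounded by a constant times the mass of $|q|$ near $Q$. With $u=(1-s^2\Delta)^{-1}q^*$, we have $q=u+{\rm div}({\bf p}-s^2\nabla u)$. Integrating by parts once in each variable and using the Schwarz inequality gives
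$$|W[G_s]|\le C\|G\|\Big\langle\int\frac{s\,|\hat q^*|^2}{1+s^2k^2}\,d^2k+\frac1s\sum_Q(1+N_Q)^2\Big\rangle .$$
The dyadic sum of $s/(1+s^2k^2)$ is at most $C\min(1/k,1/Dk^2)$. Treating $k<1/d$ and $k>1/d$ separately, and using (14), proves (17).

By (16) and (17), *a family of kernels contributes $o(L^2)$ to $W$ if $\|G\|$ is bounded and $|x-y|G\to0$ uniformly at bounded separations.* We call such kernels negligible. The limit $L\to\infty$ is always taken first. The kernel $f_L(x)v_d(F(x-y))$ is negligible as $d\to\infty$, which completes the proof of (15).

At $F=1$, apply (15) to both $f$ and $\max f-f$. By (13), the limit exists and equality holds. Now put $F=1+sE$. By (14) and (17), the second derivative of $L^{-2}{\cal F}$ in $s$ is bounded uniformly in $L$. If $f$ is supported in $O$, the right side of (15) is differentiable at $s=0$, since $\alpha$ is regular and $\nabla n\neq 0$. Taking both signs of $s$, we conclude that the first derivative of $L^{-2}{\cal F}$ converges to $-{\rm tr}E\int fP$. In particular, the choice $E=1$ gives
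$$\tfrac12L^{-2}\int f_L\,{\rm tr}\,\tau\to\int fK,\qquad L^{-2}W[f_L(x)g]\to\int fU.\tag{18}$$

For a vector field $\xi$, define the stress functional
$${\cal T}[\xi]=-\int\tau:\nabla\xi+\alpha W[G_\xi]+\int\rho\,\xi\cdot\nabla\zeta_L,\qquad G_\xi=-\frac{(\xi(x)-\xi(y))\cdot(x-y)}{|x-y|^3}.$$
Let $\xi=L\,\Xi(x/L)$, with $\Xi$ smooth and supported in $O$. Replacing $\xi(x)-\xi(y)$ by $\nabla\xi(x)(x-y)$ changes the kernel negligibly. Therefore
$$L^{-2}{\cal T}[\xi]\to-\int P\,{\rm div}\,\Xi .\tag{19}$$

*III. Ground-state current and potential.*—Transport a state unitarily by a map $\Phi$, with $F=\nabla\Phi$ and $J=\det F$. Its kinetic energy becomes
$$\tfrac12\int\Big\langle\big|F^{-T}\big(-i\nabla+\Phi^*A+\tfrac i2\nabla\ln J\big)\psi\big|^2\Big\rangle,\tag{20}$$
where $\Phi^*A$ is the pullback of $A$. For $\Phi=x+s\xi$, the first-order change in $\Phi^*A$ is $s\xi^\perp$ plus a gradient. An added vector potential $a$ contributes $-\int{\bf j}\cdot a=-\int m\,{\rm curl}\,a$ to first order, and ${\rm curl}\,\xi^\perp={\rm div}\,\xi$.

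In the Coulomb term, transport the background as well and then correct for its displacement. Stationarity of the ground state gives the exact identity
$${\cal T}[\xi]=\int m\,{\rm div}\,\xi+\int\phi\,{\rm div}(n_L\xi)-\tfrac14\int\rho\,\Delta\,{\rm div}\,\xi .\tag{21}$$
With (19), this yields force balance on $O$:
$$\nabla(m+P)+n\nabla\phi\to0.\tag{22}$$
Here and in the next equation, $m$ and $\phi$ are evaluated at $LX$. We shall now prove the independent relation
$$m+n\phi\to-(\varepsilon+P).\tag{23}$$

Fix a small $t$ of either sign, and a large $R$ such that $tR^2/2$ is an integer. Fix a test function $f\ge0$ supported in $O$, with $\int f=1$. For $z\in{\rm supp}\,f_L$, use polar coordinates $(r,\vartheta)$ and the symmetric gauge centered at $z$.

Let $\beta$ be smooth, compactly supported in the unit disc, and equal to one near ${\rm supp}\,n$. Let $h(s)$ be smooth, constant near zero, and equal to $s^{-2}$ for $s\ge\frac12$. Define
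$$\Phi_t(x)=z+(x-z)\sqrt{1+t\,\beta_L(x)\,h(r/R)} .\tag{24}$$
This is a diffeomorphism of the container. Where $\beta_L=1$ and $r\ge R/2$, it is the area-preserving flow $r^2\to r^2+tR^2$.

Choose smooth functions $\chi,\eta$ of $r/R$ with $\chi^2+\eta^2=1$, such that $\eta=0$ for $r\le R$ and $\eta=1$ for $r\ge(1+t^2)R$. Our trial state glues two components. The first is the ground state, multiplied by the single-valued phase $e^{-itR^2\vartheta/2}$ for each electron and transported by $\Phi_t$. It has weight $\eta\circ\Phi_t^{-1}$. The second is a uniform state of density $n_L(z)$, with weight $\chi\circ\Phi_t^{-1}$.

On the support of $\eta$, the phase cancels $\Phi_t^*A-A$ except for a term $ta$, where $a=\frac12R^2(\beta_L-1)\nabla\vartheta$. This term lives outside the support of $n_L$. Put
$$\xi=\eta^2\,\partial_s\Phi_s\big|_{s=0}=\tfrac12R^2\eta^2\beta_L\,\frac{x-z}{r^2}.$$
Then ${\rm div}\,\xi=\sigma+{\rm curl}\,a$, where $\sigma=(R^2/2r)\,\partial_r\eta^2$ is radial and $\int\sigma=\pi R^2$.

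By (4) and (5), the trial energy is bounded by three contributions: the inserted disc, the transported fluid, and the mismatch between their combined backgrounds and $n_L$. We average each over $z$ with weight $L^{-2}f_L(z)$, denoted by an overbar. The limits are taken in the order $L\to\infty$, $R\to\infty$, $t\to0$. Constants $C_R$ may depend on $R$ and $t$, and constants $C_t$ on $t$. Constants $C$ depend on neither.

*(a) The inserted disc.* Take the infimum of its energy over uniform states of density $n_L(z)$. This infimum is convex in the density up to a quadratic term, hence continuous. The Fermi state shows that it is at most $C_tR^2$. The second and fourth powers of the weight both have integral $\pi R^2[1+t+O(t^2)]$. By (7) and Fatou's lemma, the averaged energy is at most
$$\pi R^2\Big[(1+t)\int f\varepsilon+Ct^2\Big]+o(R^2).\tag{25}$$

*(b) The transported fluid.* We show that its energy, relative to its transported background, exceeds ${\cal E}$ on average by
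$$t\,\overline{{\cal T}[\xi]}-t\,\overline{\int m\,{\rm curl}\,a}+\pi R^2\Big[\int f\,(tP-\varepsilon)+O(t^2)\Big]+o(R^2).\tag{26}$$

The kinetic energy is (20) with $\psi$ replaced by $\eta\psi$ and $\Phi^*A$ by $A+ta$. By (14), terms containing $\nabla\eta$ average to at most $C_tR$. The $a^2$ term tends to zero, since $|a|\le C_R/L$ and only $o(L^2)$ electrons lie where $n_L=0$. Where $\beta_L\ne1$, we have $|F-1|\le C_RL^{-2}$ and $|\nabla J|\le C_RL^{-3}$. Elsewhere on the support of $\eta$, $J=1$. What remains is
$$\tfrac12\int\eta^2\,{\rm tr}\big[(F^TF)^{-1}\tau\big]-t\int m\,{\rm curl}\,a .$$

The $\zeta_L$ term changes by $t\int\rho\,\xi\cdot\nabla\zeta_L+o(1)$. Indeed, $\zeta\in C^{1,1/2}$ bounds the Taylor remainder by $C_RL^{-2}$ per electron, and only $o(L^2)$ electrons contribute.

After subtracting the original Coulomb energy and the corresponding part of $t{\cal T}[\xi]$, we are left with the kernel
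$$G_z=\frac{\eta_x^2\eta_y^2}{|\Phi_t(x)-\Phi_t(y)|}-g-tG_\xi ,$$
where the subscripts $x,y$ denote arguments. We need $\|R^{-2}\int f_L(z)G_z\,dz\|\le C_t$. Taylor's formula gives
$$G_z=(\chi_x^2\chi_y^2-\chi_x^2-\chi_y^2)\,g+t\,\frac{(\chi_y^2\xi_x-\chi_x^2\xi_y)\cdot(x-y)}{|x-y|^3}+\eta_x^2\eta_y^2\int_0^t(t-s)\,\partial_s^2\frac1{|\Phi_s(x)-\Phi_s(y)|}\,ds .$$
The terms $\chi_x^2g$ and $\chi_y^2g$ integrate over $z$ to $R^2g$ times functions that are smooth on the scale $L$, as required.

For the other terms, let $\lambda=R/(R+r)$. From (24), for $i=1,2$,
$$|\nabla\partial_s^i\Phi_s|\le C\lambda^{2i},\qquad|\partial_s^i\Phi_s(x)-\partial_s^i\Phi_s(y)|\le C|x-y|\,\lambda_x\lambda_y(\lambda_x+\lambda_y)^{2i-2}.$$
A derivative of $\chi_x$ or $\eta_x$ costs a factor $C_t|x-y|/R\le C_t/\lambda_y$ in the norm. The rest of each such term supplies a factor $\lambda_y$, and the same holds with $x$ and $y$ exchanged. Every remaining entry in the norm is therefore bounded pointwise by $C_t(\lambda_x^4+\lambda_y^4)$. Its integral over $z$ is at most $C_tR^2$, which proves the norm bound.

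At bounded separations we may now linearize $\Phi_t$ and $\xi$, and set $\eta_y=\eta_x$, $f_L(z)=f_L(x)$, and $\beta=1$. By dominated convergence, the error in $R^{-2}\int f_L(z)G_z\,dz$ is a negligible kernel. Rotational symmetry then reduces this integral to $c_Uf_L(x)g$. The corresponding average of the matrix contracted with $\frac12\tau$ tends uniformly to $c_Kf_L(x)$ times the identity. The coefficients are
$$c_K=\int\Big[\tfrac12\eta^2\,{\rm tr}(F^TF)^{-1}-1+t\,{\rm div}\,\xi\Big]\frac{d^2x}{R^2},\qquad c_U=\int\Big[\eta^4\big\langle|F\hat e|^{-1}\big\rangle_{\hat e}-1+\tfrac t2\,{\rm div}\,\xi\Big]\frac{d^2x}{R^2},$$
where $\hat e$ is averaged over directions.

The principal stretches of $F$ on the support of $\eta$ are $(1+tR^2/r^2)^{\pm1/2}$. Both $\frac12{\rm tr}(F^TF)^{-1}$ and $\langle|F\hat e|^{-1}\rangle_{\hat e}$ therefore equal $1+O(t^2R^4/r^4)$. Thus
$$c_K=\pi(t-1)+O(t^2),\qquad c_U=\pi(t/2-1)+O(t^2),$$
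and (18) gives (26).

*(c) The background mismatch.* Pulled back by $\Phi_t$, the combined background minus $n_L$ is
$$\delta=\eta^2(n_L-n_L\circ\Phi_t)+\chi^2J\,\big(n_L(z)-n_L\circ\Phi_t\big).$$
It contributes the energy
$$\alpha\iint\frac{\big[\eta^2\bar q+\frac12\delta\big](x)\,\delta(y)}{|\Phi_t(x)-\Phi_t(y)|}.$$
Since $n$ is smooth near ${\rm supp}\,f$, there is a $c>0$ such that $|\delta|\le C_R\lambda/L$ for $r<cL$. For $r>cL$ the displacement is at most $C_R/L$. Hence
$$\|\delta\|_{4/3}\le C_RL^{-1/2},\qquad\|\lambda\delta\|_{4/3}\le C_RL^{-1}.$$
By HLS, the term quadratic in $\delta$ is at most $C_R/L$. This is where the neutrality of the insertion matters.

In the linear term, replace $\eta_x^2/|\Phi_t(x)-\Phi_t(y)|$ by $g$. The kernel changes by at most $C(\chi_x^2+\lambda_x\lambda_y)g$. By (14) and Jensen's inequality, $\overline{\|\chi^2\bar q\|_{4/3}}\le C_R$ and $\overline{\|\lambda\bar q\|_{4/3}}\le C_RL^{1/2}$. By HLS, the averaged error is at most $C_RL^{-1/2}$, and we are left with $\int\phi\,\delta$.

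Since the flow preserves area,
$$\int\phi\,\delta=-\int_0^tds\int(\phi\circ\Phi_{-s})\,\xi\cdot\nabla n_L ,$$
up to terms bounded by $C_RL^{-1}\int_{r<4R}|\phi|$. These also average to at most $C_RL^{-1/2}$.

It remains to replace $\phi\circ\Phi_{-s}$ by $\phi$. Interpolation between $L^2$ and $L^4$ gives, for any vector ${\bf b}$,
$$\|\phi(\cdot+{\bf b})-\phi\|_{5/2}\le C|{\bf b}|^{3/10}\|\phi\|_{\dot H^{1/2}}.$$
At fixed $y=x-z$, the map $\Phi_{-s}$ acts on ${\rm supp}\,n_L$ as a translation of length at most $C_R/(1+|y|)$. By Hölder's inequality, the averaged error is at most
$$C_RL^{-2}\,\|\phi\|_{\dot H^{1/2}}\,\|\nabla n_L\|_{5/3}\int_{|y|<2L}\frac{d^2y}{(1+|y|)^{13/10}}\le C_RL^{-1/10}.$$
The mismatch therefore contributes
$$-t\,\overline{\int\phi\,\xi\cdot\nabla n_L}+o(1).\tag{27}$$

No trial state has energy below ${\cal E}$, so the sum of (25), (26), and (27) is nonnegative. Eliminate ${\cal T}[\xi]$ by means of (21), whose last term averages to at most $C_t$ in magnitude. Since $n_L\,{\rm curl}\,a=0$, we obtain
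$$0\le t\,\overline{\int(m+n_L\phi)\,\sigma}+\pi R^2\Big[t\int f(\varepsilon+P)+Ct^2\Big]+o(R^2).\tag{28}$$

Because $\sigma$ is radial, $|f_L*\sigma-\pi R^2f_L|\le C_RL^{-2}$. Moreover, $\int|m|\le2L\int|{\bf j}|\le CL^3$. The overbarred integral thus equals $\pi R^2\int f\,(m+n\phi)\,d^2X+o(1)$. Divide (28) by $\pi R^2|t|$ and take the limits in the stated order. The two signs of $t$ give opposite inequalities, which prove (23).

Subtracting (22) from the gradient of (23) leaves
$$\phi\,\nabla n+\nabla\varepsilon(n)=\big[\phi+\mu(n)\big]\nabla n\to0 .$$
Since $\nabla n$ is smooth and nonzero on $O$, we have $\phi\to-\mu(n)$. Equations (23) and (8) then give $m\to M(n)$. This completes the proof of (11).

*IV. Channel currents at arbitrary coupling.*—Consider two points of $O$ with densities $n_1$ and $n_2$, each smeared over a small macroscopic neighborhood. By (11), the current passing between them tends to $M(n_2)-M(n_1)$, with the same smearing. It does not depend on the confining potential. The path between the points may cross regions where $n$ is flat, singular, or zero.

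An incompressible state is a cusp of $\varepsilon$ at some density $n_0$, with one-sided slopes $\mu_\pm$. The corresponding strip is expected to have width of order $\sqrt L$ [14], and it appears as a contour on our scale. Suppose that $\partial_\alpha\varepsilon$ exists at $n_0$. Concavity in $\alpha$ and continuity in $n$ then make $P$ continuous there. Averages of $M$ over shrinking intervals on the two sides of $n_0$ tend to $M_\pm=n_0\mu_\pm-\varepsilon-P$. Restoring units, the contour carries the current
$$I_{\rm bulk}=\nu\,\frac eh\,(\mu_+-\mu_-).\tag{29}$$
This value, predicted in Ref. [1], thus holds for the exact ground state, with the exact gap.

The channel between two such cusps $n_1<n_2$ carries
$$I_{\rm edge}=e\omega_c\Big[n\mu-2\varepsilon+\tfrac12\alpha\,\partial_\alpha\varepsilon\Big]_{n_1^+}^{n_2^-}.\tag{30}$$
Truncating the energy to $\varepsilon_0+\alpha f_{\rm xc}(\nu)/2\pi$ recovers the first-order channel currents of Ref. [1]. Equation (30) contains all orders.

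The current between the low-density side of a strip and the wall is $M_-$. The quantity $-2\pi M_-$ is the energy per flux quantum added at fixed particle number and area. Likewise, $2\pi M_+$ is the energy per flux quantum removed. At $\nu=1/q$ these are the proper quasihole and quasiparticle energies [15], here including the cyclotron contribution and all Landau level mixing.

We can also prove alternation without assuming that any cusp exists. Let $\mu_0$ and $M_0$ be the noninteracting values, so that
$$4\pi M_0=[\nu]-(2[\nu]+1)(\nu-[\nu]),$$
where $[\nu]$ is the integer part of $\nu$. Let $\Delta_\nu$ be the distance from $\nu$ to the nearest integer. In (6), choose $n'$ at each of the two neighboring integer fillings and let $p\to0$. This gives $n|\mu-\mu_0|\le2\alpha|U|\nu/\Delta_\nu$. Since
$$M-M_0=n(\mu-\mu_0)-2(K-\varepsilon_0)-\tfrac32\alpha U,$$
the bounds (3) imply, for almost every $\nu$,
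$$4\pi|M-M_0|\le\alpha\,\nu^{3/2}\big(3+4\nu/\Delta_\nu\big).\tag{31}$$

Let $I_p$ be the limiting current in the range $|\nu-p/2|\le\frac14$, for $p=1,2,\dots$, with narrowly smeared endpoints in $O$. Even $p$ surround the integer fillings, and odd $p$ lie between them. Applying (31) at both endpoints gives
$$I_p=(-1)^p\,\frac p2\,\frac{e\omega_c}{4\pi}\,(1+\delta_p),\qquad|\delta_p|\le44\,\alpha\Big(\frac p2+\frac14\Big)^{3/2}.\tag{32}$$
*The currents $I_p$ therefore alternate in direction up to any filling factor $\nu$ with $44\,\alpha\nu^{3/2}<1$, whatever fractional, striped, or crystalline phases occur in these ranges.* This sufficient condition is not optimized.

In conclusion, the potential and current of a slowly confined Coulomb fluid have been shown to be determined by the energy of the uniform fluid, at every regular coupling and for every ground state. The result concerns clean, spin-polarized electrons at zero temperature in contact with a reservoir. It gives no rate of convergence, does not resolve the interior of a strip, and does not decide which filling factors are incompressible. Within these limits, the universality proposed in Ref. [1] is a property of the many-body Schrödinger equation with the unscreened interaction.

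**References**

[1] M. R. Geller and G. Vignale, arXiv:cond-mat/9412028; see also arXiv:cond-mat/9502077.

[2] A. Uri *et al.*, Nat. Phys. **16**, 164 (2020), arXiv:1908.02466.

[3] G. Vignale and P. Skudlarski, Phys. Rev. B **46**, 10232 (1992).

[4] B. Spivak and S. A. Kivelson, Phys. Rev. B **70**, 155114 (2004).

[5] N. Macris, Ph. A. Martin, and J. V. Pulé, Commun. Math. Phys. **117**, 215 (1988); H. D. Cornean, M. Moscolari, and S. Teufel, arXiv:2107.13456.

[6] J. Lampart, M. Moscolari, S. Teufel, and T. Wessel, arXiv:2403.17566.

[7] S. Fournais, Ann. Inst. Fourier **52**, 1901 (2002); arXiv:math-ph/0608058.

[8] E. H. Lieb, J. P. Solovej, and J. Yngvason, Phys. Rev. B **51**, 10646 (1995); D. Périce, arXiv:2212.03780.

[9] M. Lewin, E. H. Lieb, and R. Seiringer, Pure Appl. Anal. **2**, 35 (2020); M. A. Csirik, A. Laestadius, and E. I. Tellgren, arXiv:2401.10885; M. A. Csirik, arXiv:2610.20910.

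[10] M. Lewin, J. Funct. Anal. **260**, 3535 (2011), and the work of J. Dereziński and C. Gérard cited there.

[11] T. Leblé and S. Serfaty, Geom. Funct. Anal. **28**, 443 (2018); M. Rosenzweig and S. Serfaty, arXiv:2407.15650.

[12] R. B. Laughlin, Phys. Rev. Lett. **50**, 1395 (1983).

[13] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (AMS, 2001); E. H. Lieb and R. Seiringer, *The Stability of Matter in Quantum Mechanics* (Cambridge, 2010), Chap. 4.

[14] D. B. Chklovskii, B. I. Shklovskii, and L. I. Glazman, Phys. Rev. B **46**, 4026 (1992).

[15] R. Morf and B. I. Halperin, Phys. Rev. B **33**, 2221 (1986).
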